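\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IQC}{\mathsf{IQC}}
\newcommand{\CQC}{\mathsf{CQC}}
\newcommand{\CPC}{\mathsf{CPC}}
\newcommand{\LC}{\mathsf{LC}}
\newcommand{\QFS}{\mathsf{QFS}}
\newcommand{\QFX}{\mathsf{QFX}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\ED}{\mathrm{ED}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\val}[1]{\lVert #1\rVert}
\newcommand{\et}{\varepsilon\tau}
\renewcommand{\phi}{\varphi}

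\begin{document}

\title{The Least Skolemizable Intermediate Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Skolemization trades strong quantifiers for new function symbols. It has been claimed that an intermediate first-order logic admits it exactly when it contains the classical quantifier shifts. We refute the sufficiency of the shifts by a Kripke model with three worlds and four individuals, and we identify the missing principle, a single schema of quantifier exchange. Over every intermediate propositional logic, the shifts and this schema axiomatize the least logic that admits structural or Andrews Skolemization. They also axiomatize the first-order consequences of the $\et$-calculus. The shifts alone suffice only over the finite-valued G\"odel logics. For arbitrary intermediate logics we characterize Skolemization by an admissible rule, and we show that containing a set of axioms can never characterize it.
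\end{abstract}

\noindent\textbf{Keywords:} Skolemization, intermediate logics, quantifier shifts, witnessed models, epsilon calculus.

\section{Introduction}

In classical logic a formula is provable if and only if its Skolem form is, and much of automated deduction rests on this fact. In intuitionistic predicate logic $\IQC$ the passage back from the Skolem form fails. One therefore wants to know how much must be added to $\IQC$ to restore it.

Baaz, Gamsakhurdia, Iemhoff and Jalali \cite{BGIJ} show that a logic admitting Skolemization must contain the logic $\QFS$ of the classical quantifier shifts. Their main theorem states that this condition is also sufficient. The statement is repeated in the recent overview \cite{BG}, together with its counterpart for the $\et$-calculus. Sufficiency fails, however, already for $\QFS$ itself. The reason is that the axiom schemata of a logic may be applied to formulas containing the Skolem functions, and such instances have consequences in the original language. Hetzl and Vierling \cite{HV} study the analogous issue for induction schemata in classical logic.

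In this article we determine these consequences. We add to $\QFS$ one schema $\EX_2$ and call the result $\QFX$. Our main result (Theorem \ref{main}) is that every logic admitting Skolemization contains $\QFX$, and that $\QFX+\Lambda$ admits Skolemization for every intermediate propositional logic $\Lambda$. In contrast, $\QFS+\Lambda$ admits it only when $\Lambda$ is a finite-valued G\"odel logic (Theorem \ref{failure}). The schema $\EX_2$ uses binary predicates, and monadic axioms cannot replace it (Theorem \ref{monadic}).

For logics with arbitrary further axioms, the exact criterion is to contain $\QFS$ and to be closed under a rule of choice (Theorem \ref{rule}). The same criterion describes the logics over which the $\et$-calculus is conservative (Theorem \ref{epsilon}), a description asked for by Baaz and Zach \cite{BZ}. A rule is unavoidable here: the Skolemizable logics are not closed upwards, and Skolemizability is undecidable for finitely axiomatized extensions of $\QFX$ (Theorem \ref{above}).

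Our methods are model-theoretic. We use witnessed models in the sense of H\'ajek and Cintula \cite{HC} and adapt Winkler's generic Skolem functions \cite{Winkler}. The step that makes a single schema sufficient is a reduction from arbitrary arity to arity two (Proposition \ref{arity}).

\section{Preliminaries}

As in \cite{BGIJ}, the language has countably many predicate and function symbols of each arity and no identity. A \emph{logic} is a set of formulas containing $\IQC$ and closed under modus ponens, generalization, and substitution of formulas for predicate symbols and of terms for function symbols. It is \emph{intermediate} if it is contained in classical logic $\CQC$. We write $L+X$ for the least logic containing $L$ and $X$.

The letter $\Lambda$ always denotes an intermediate propositional logic. $\LC$ is the propositional logic of all chains, and the \emph{finite-valued G\"odel logics} are the logics of the individual finite chains, classical logic $\CPC$ included.

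The logic $\QFS$ extends $\IQC$ by the following schemata, where $x$ is not free in $B$:
\begin{align*}
&\forall x(A(x)\vee B)\to\forall xA(x)\vee B,\tag{$\CD$}\\
&(B\to\exists xA(x))\to\exists x(B\to A(x)),\tag{$\ED$}\\
&(\forall xA(x)\to B)\to\exists x(A(x)\to B).\tag{$\SW$}
\end{align*}
Taking $B=\exists xA(x)$ in $\ED$ and $B=\forall xA(x)$ in $\SW$ gives
\[
\exists y(\exists xA(x)\to A(y)),\qquad \exists y(A(y)\to\forall xA(x)).\tag{W}
\]
Conversely, (W) implies the three shifts in $\IQC$.

\subsection{Witnessed Structures}

A \emph{structure} over a Heyting algebra $H$ consists of a nonempty domain $D$, an operation on $D$ for each function symbol, and a map $D^n\to H$ for each $n$-ary predicate symbol. Formulas may contain parameters from $D$. The value $\val{\phi}$ of a sentence is computed by the operations of $H$ and the clauses
\[
\val{\exists x\phi(x)}=\max_{a\in D}\val{\phi(a)},\qquad
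\val{\forall x\phi(x)}=\min_{a\in D}\val{\phi(a)}.
\]
The structure is \emph{witnessed} if these greatest and least elements always exist. It \emph{validates} a formula if all substitution instances have value $1$ for all parameters. The formulas validated by a witnessed structure form a logic. This logic contains (W), hence $\QFS$, and it contains $\Lambda$ if $H$ validates $\Lambda$.

\begin{definition}
A witnessed structure is \emph{rooted} if $H\setminus\{1\}$ has a greatest element $c$ and every element of $H$ is the value of a sentence with parameters. In a witnessed structure, a set is \emph{definable} if it has the form $[\phi]=\{\bar a\mid\val{\phi(\bar a)}=1\}$, where $\phi$ may contain parameters.
\end{definition}

In a rooted structure, $u\vee v=1$ implies $u=1$ or $v=1$. If $\val{C}=c$, then $[\phi\to C]$ is the complement of $[\phi]$. Also, $[\phi\wedge\psi]$ is an intersection and $[\exists x\phi]$ is a projection. So the definable relations are closed under the classical connectives and quantifiers. They include the relations $\val{\phi(\bar a)}\le\val{\psi(\bar b)}$. We use these facts without mention.

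The next lemma is the usual Henkin construction; compare \cite{HC}.

\begin{lemma}\label{henkin}
Let $L\supseteq\QFS$ be a logic and $F,C$ sentences with $L\nvdash F\to C$. There is a countable rooted structure that validates $L$, in which $\val{F}=1$ and $\val{C}=c$. Its algebra validates the propositional theorems of $L$.
\end{lemma}

\begin{proof}
Add countably many new constants. Write $T\vdash\phi$ for derivability in $\IQC$ from $T$ and the universal closures of the theorems of $L$. Starting from $\{F\}$, add successively, for each $\phi(x)$ in the new language, the sentences $\exists x\phi\to\phi(k)$ and $\phi(k')\to\forall x\phi$ with unused constants $k,k'$. By (W), $C$ remains underivable. Extend the result to a set $T$ of sentences that is maximal with $T\nvdash C$.

Let $D$ be the set of closed terms and $H$ the Lindenbaum algebra of sentences modulo $T$. Give each atomic sentence its class as value. By induction the value of every sentence is its class, with the added constants as witnesses. If $T\nvdash\phi$, then $T\vdash\phi\to C$ by maximality, so the class of $C$ is greatest in $H\setminus\{1\}$. The last assertion holds because every element of $H$ is the value of a sentence.
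\end{proof}

\subsection{Skolemization}

Positive occurrences of $\forall$ and negative occurrences of $\exists$ are \emph{strong}; the other quantifier occurrences are \emph{weak}. A \emph{Skolemization step} on a sentence $A$ takes the leftmost strong quantifier and replaces its subformula $Qy\,G(y)$ by $G(f(\bar x))$, with $f$ new. In \emph{structural} Skolemization, $\bar x$ lists the variables of the weak quantifiers in whose scope $Qy$ lies. In \emph{Andrews} Skolemization it lists only those that are free in $Qy\,G(y)$.

Repeating the step until no strong quantifier is left gives the Skolem form $A^S$ of the respective kind. A logic $L$ \emph{admits} that kind of Skolemization if, for all sentences $A$, we have $L\vdash A$ iff $L\vdash A^S$. Since $\IQC\vdash A\to A^S$, only the direction from right to left, \emph{deSkolemization}, is at issue.

\section{Logic of quantifier exchange}

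\begin{definition}
Let $P,R,S$ be $n$-ary predicate symbols and put
\[
K(\bar x,\bar y):=R(\bar y)\wedge\bigl(S(\bar x)\vee(P(\bar x)\to P(\bar y))\bigr).
\]
The \emph{exchange principle} of arity $n$ is
\[
\forall\bar x\,\exists\bar y\,K(\bar x,\bar y)\to\exists\bar y\,\forall\bar x\,K(\bar x,\bar y).\tag{$\EX_n$}
\]
We define $\QFX:=\QFS+\EX_2$.
\end{definition}

Adding dummy variables shows that $\EX_2$ implies $\EX_1$. The shifts say that a formula attains a greatest and a least value on the whole domain. The exchange principle concerns definable parts of the domain. Say that a witnessed structure has the \emph{maximum property in arity $n$} if every formula with parameters and $n$ free variables takes a greatest value on every nonempty definable subset of $D^n$.

\begin{lemma}\label{reading}
A witnessed structure with the maximum property in arity $n$ validates $\EX_n$. For rooted structures the converse holds.
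\end{lemma}

\begin{proof}
Take an instance of $\EX_n$ with antecedent $F$, and let $u=\val{F}$. For each $\bar a$ there is $\bar b$ with $\val{K(\bar a,\bar b)}\ge u$, and this $\bar b$ lies in $[F\to R]$. Let $\bar b_0$ maximize $P$ on $[F\to R]$. Then $\val{K(\bar a,\bar b_0)}\ge u$ for all $\bar a$, so the consequent has value at least $u$.

Conversely, let $[R]\neq\emptyset$ and $\val{C}=c$, and take $S(\bar x):=R(\bar x)\to C$. The antecedent has value $1$: for $\bar a\in[R]$ choose $\bar b=\bar a$, and otherwise choose any $\bar b\in[R]$. So the consequent has value $1$, and its witness $\bar b$ lies in $[R]$. For $\bar a\in[R]$ we have $\val{S(\bar a)}=c$, whence $\val{P(\bar a)}\le\val{P(\bar b)}$.
\end{proof}

Structures over finite chains and structures with one individual are witnessed and have the maximum property. Hence $\QFX+\Lambda$ is intermediate and its propositional theorems are exactly $\Lambda$.

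\begin{lemma}\label{skolemEX}
$\QFS$ proves the structural and the Andrews Skolem form of $\EX_n$.
\end{lemma}

\begin{proof}
In both cases the first $n$ steps produce
\[
\forall\bar x\,K(\bar x,\bar f(\bar x))\to\exists\bar y\,\forall\bar x\,K(\bar x,\bar y),
\]
and it suffices to prove this sentence. By $n$ applications of (W) there is $\bar z$ with $\forall\bar x\,(P(\bar f(\bar x))\to P(\bar f(\bar z)))$. Take $\bar y=\bar f(\bar z)$.
\end{proof}

\begin{example}\label{small}
Consider a Kripke model with a root $r$, two incomparable worlds $w_1,w_2$ above it, and constant domain $\{0,1\}^2$. The atom $P(i,j)$ is forced at $w_1$ iff $i=1$, at $w_2$ iff $j=1$, and never at $r$. At $w_1$ and $w_2$, both $R$ and $S$ hold of everything. At $r$, $R$ holds exactly of $(1,0)$ and $(0,1)$, and $S$ holds exactly of $(0,0)$ and $(1,1)$.

The root forces the antecedent of $\EX_1$. It does not force the consequent, since neither of $P(1,0)$ and $P(0,1)$ implies the other. All instances of the shifts hold, because $w_1$ sees only the first coordinate and $w_2$ only the second, so witnesses can be chosen coordinatewise. Section \ref{sec:shifts} gives the details. Thus $\QFS$ proves $\EX_1^S$ but not $\EX_1$.
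\end{example}

\begin{remark}
In \cite[Section 4.3]{BGIJ}, a proof of $A^S$ in $L$ is turned into an intuitionistic proof of $B_1,\dots,B_m\Rightarrow A^S$ with $B_i\in L$. The Skolem form of this sequent is then identified with that of $B_1,\dots,B_m\Rightarrow A$. This requires the Skolem symbols of $A^S$ to be absent from the $B_i$. The proof of Lemma \ref{skolemEX} applies a shift to $P(\bar f(\bar x))$, and Example \ref{small} shows that such instances cannot be avoided.
\end{remark}

The example is a case of the following theorem, whose proof we postpone to Section \ref{sec:shifts}.

\begin{theorem}\label{failure}
$\QFS+\Lambda$ admits structural or Andrews Skolemization if and only if $\Lambda$ is a finite-valued G\"odel logic.
\end{theorem}

The positive cases were known \cite{BZ,BGIJ}. The same logics appear in \cite{BZ} as the only ones with the extended first $\et$-theorem. Witnessing conditions have also been used to justify parallel Skolemization for logics given by a semantics \cite{BI,CDM}. In that setting a new function symbol can be interpreted freely. For a logic given by schemata, one must also show that the schemata survive the expansion.

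\section{Turning to Model Theory}

This section proves our main result.

\begin{theorem}\label{main}
Every intermediate logic that admits structural or Andrews Skolemization contains $\QFX$. For every $\Lambda$, the logic $\QFX+\Lambda$ admits both. Hence it is the least logic containing $\Lambda$ that admits either.
\end{theorem}

\subsection{From deSkolemization to quantifier exchange}

The first assertion of Theorem \ref{main} follows from Lemma \ref{skolemEX} and the inclusion $\QFS\subseteq L$ in the next theorem. That inclusion is due to \cite{BGIJ}. The \emph{rule of choice} is
\[
\frac{\forall\bar x\,B(\bar x,f(\bar x))\to C}{\forall\bar x\,\exists y\,B(\bar x,y)\to C},
\]
where the conclusion is a sentence not containing $f$.

\begin{theorem}\label{rule}
For every intermediate logic $L$ the following are equivalent.
\begin{enumerate}
\item $L$ admits structural Skolemization.
\item $L$ admits Andrews Skolemization.
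\item $\QFS\subseteq L$ and $L$ is closed under the rule of choice.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume 1 or 2. For atomic $A$ and $B$, the Skolem forms of the shifts are theorems of $\IQC$, so $\QFS\subseteq L$. In the rule we may assume that all of $\bar x$ occur free in $B$, by adding conjuncts $U(x_i)\to U(x_i)$. Then the premise results from the conclusion by one Skolemization step. The two have the same Skolem form, so they are equiprovable in $L$.

Assume 3, and let one step of either kind turn $A$ into $A'$ by replacing $Qy\,G(\bar x,y)$ with $G(\bar x,f(\bar x))$. The list $\bar x$ includes all free variables of $Qy\,G$, since no strong quantifier has $Qy$ in its scope. Put
\[
B(\bar x,y):=G(\bar x,y)\leftrightarrow Qz\,G(\bar x,z).
\]
Replacement of equivalents gives $\IQC\vdash\forall\bar x\,B(\bar x,f(\bar x))\to(A\leftrightarrow A')$. If $L\vdash A'$, the rule therefore yields $L\vdash\forall\bar x\exists yB\to A$. The antecedent follows from (W), so $L\vdash A$. Induction on the number of steps completes the proof.
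\end{proof}

From now on we need not distinguish the two kinds of Skolemization. For frame-complete logics the criterion of \cite{BGIJ} is correct.

\begin{corollary}
An intermediate logic that is the logic of a class of Kripke frames admits Skolemization if and only if it contains $\QFS$.
\end{corollary}

\begin{proof}
A frame validating $\CD$ has a constant domain on each connected component \cite[Section 6]{BGIJ}. Suppose that a world $w$ of a model on such a frame forces $\forall\bar x\exists yB$ but not $C$. Reinterpret $f$ on the component of $w$ by choosing witnesses at $w$. Then $w$ refutes the premise of the rule of choice.
\end{proof}

\subsection{From two variables to many}

Skolem functions can be used to parametrize sets of tuples of any length. So we need the maximum property in every arity, and also its dual. Both follow from $\EX_2$.

\begin{proposition}\label{arity}
In a rooted structure validating $\QFX$, every formula with parameters takes a greatest and a least value on every nonempty definable set of tuples.
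\end{proposition}

\begin{proof}
By Lemma \ref{reading}, the maximum property holds in arities $1$ and $2$. In particular, any two values of a formula with one free variable are comparable, because the set on which it takes one of these two values is definable. Let $P(x_1,\dots,x_n)$ be a formula with parameters.

\medskip\noindent\textbf{Step 1: reduction to a chain.}
Let $E(x,y)$ be the conjunction, for $i\le n$, of the formulas
\[
\forall\bar z\,\bigl(P(z_1,\dots,z_{i-1},x,z_{i+1},\dots,z_n)\leftrightarrow P(z_1,\dots,z_{i-1},y,z_{i+1},\dots,z_n)\bigr).
\]
Let $e=\val{E(a,b)}$ be the least value of $E$, which exists by witnessing. Given $u,v\ge e$, choose sentences $A,B$ with values $u,v$. The formula
\[
(E(x,a)\wedge A)\vee(E(x,b)\wedge B)
\]
has value $u$ at $a$ and value $v$ at $b$. Hence $u$ and $v$ are comparable, and the interval $[e,1]$ is a chain. This interval is closed under $\to$, so $u\to v=v$ whenever $e\le v<u$.

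Changing one coordinate at a time shows that $e\wedge\val{P(\bar a)}$ does not depend on $\bar a$. By distributivity,
\[
\val{P(\bar a)}\le\val{P(\bar b)}\quad\text{iff}\quad e\vee\val{P(\bar a)}\le e\vee\val{P(\bar b)}.
\]
We may therefore replace $P$ by $P\vee E(a,b)$ and assume that all its values lie in the chain $[e,1]$.

\medskip\noindent\textbf{Step 2: maxima in arity $n$ give minima in arity $n$.}
Let $V$ be the set of all values of $P$, and $W$ the set of its values on a nonempty definable set. Let $I$ consist of the elements of $V$ that are strictly below all elements of $W$. If $I$ is empty, then $\min V$, which exists by witnessing, belongs to $W$.

Otherwise $I$ has a greatest element, the value of a sentence $A$. The formula $P(\bar x)\vee(P(\bar x)\to A)$ has value $1$ where $P$ is at most $\val{A}$, and has the value of $P$ elsewhere. Its least value is thus the least element $u$ of $V$ above $\val{A}$. All elements of $W$ are at least $u$, and $u\notin I$. So $u=\min W$.

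\medskip\noindent\textbf{Step 3: maxima in arity $n\ge3$.}
Assume the maximum property in all smaller arities, and write $P=P(x,\bar y)$. Suppose that the set $W$ of values of $P$ on some nonempty definable set has no greatest element. In particular $1\notin W$. For $a\in D$ let
\[
V(a)=\{\val{P(a,\bar b)}\mid\bar b\in D^{n-1}\}.
\]
Call $Y\subseteq D$ \emph{large} if $W\cap\bigcup_{a\in Y}V(a)$ is cofinal in $W$. The set $D$ is large. If a union of two sets is large, so is one of them. No singleton is large, since $W\cap V(a)$ is empty or has a greatest element by the induction hypothesis.

Consider the formulas
\begin{align*}
\theta(x,x')&:=\forall\bar y\,\bigl(P(x,\bar y)\vee\exists\bar z\,(P(x,\bar y)\leftrightarrow P(x',\bar z))\bigr),\\
\psi(x,x')&:=\theta(x,x')\wedge\theta(x',x).
\end{align*}
Let $v=\val{P(a,\bar d)}$. The disjunction in $\theta(a,b)$ has value $1$ at $\bar d$ if $v\in V(b)$. Otherwise it has value $v$, because $(v\leftrightarrow v')=\min(v,v')$ for distinct $v,v'$ in the chain. Hence, with $\triangle$ for symmetric difference,
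\[
\val{\psi(a,b)}=\min\bigl((V(a)\mathbin{\triangle}V(b))\cup\{1\}\bigr).
\]
For a value $s$ of $\psi$, put $Y(a,s)=\{b\mid\val{\psi(a,b)}\ge s\}$. This is the set of $b$ such that $V(a)$ and $V(b)$ have the same elements strictly below $s$.

Call $s$ \emph{good} if $Y(a,s)$ is large for some $a$. The pairs at which $\psi$ has a good value form a definable set, and the least value of $\psi$ is good. Since $\psi$ has only two free variables, there is a greatest good value $s$. Let $Y(a,s)$ be large. We have $s\ne1$, since $W\cap V(b)=W\cap V(a)$ for all $b\in Y(a,1)$. As $\val{\psi(a,a)}=1$, Step 2 provides a least value $s^+$ of $\psi$ above $s$.

Split $Y(a,s)$ into two parts according to whether $s\in V(b)$. One part $Y$ is large; fix $a'\in Y$. For $b\in Y$, the sets $V(a')$ and $V(b)$ agree up to and including $s$. So $\val{\psi(a',b)}>s$, and therefore $Y\subseteq Y(a',s^+)$. Thus $s^+$ is good, a contradiction.
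\end{proof}

\subsection{Generic Skolem functions}

An arbitrary Skolem function may destroy the maximum property, so we choose a generic one. Winkler's construction \cite{Winkler} (see also \cite{KR}) requires a theory that eliminates the quantifier ``there are infinitely many''. Since our language has no identity, we can dispense with that hypothesis by giving each individual infinitely many copies.

Fix a countable rooted structure $\calM$ validating $\QFX$, with domain $D$ and algebra $H$. For each $k$-ary function symbol $g$, fix a definable relation $\Gamma_g\subseteq D^{k+1}$ that is \emph{total}: for every $\bar d$ there is $d'$ with $\Gamma_g(\bar d,d')$.

\begin{definition}
A \emph{cover} is a countable set $N$, with operations $g^N$ and a surjective \emph{labelling} $\pi\colon N\to D$, such that $\Gamma_g(\pi\bar a,\pi g^N(\bar a))$ for all $g$ and $\bar a$.

A \emph{request} over $N$ is a finite set $Z$ of new points, labelled by elements of $D$, together with finitely many equations $g(\bar w)=w'$ between points of $N\cup Z$. We require that each $\bar w$ contains a new point, that no two equations have the same left side, and that the labels in each equation satisfy $\Gamma_g$.

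A cover is \emph{generic} if, for every request and every finite $N_0\subseteq N$, some label-preserving injection $Z\to N\setminus N_0$ makes the equations true.
\end{definition}

Generic covers exist. Start with the set $D$ and the identity labelling, and choose operations by totality. Given a cover, adjoin disjoint sets of new points for all its countably many requests, and define the operations as requested. On the remaining new tuples, choose values by totality and surjectivity. The union of $\omega$ such stages is generic.

Fix a generic cover $N$. We describe it in classical two-sorted logic, with variables over $N$ and variables $\bar d$ over $D$. The atomic formulas are the equations between $N$-terms and the formulas $\rho(\pi t_1,\dots,\pi t_k,\bar d)$, where the $t_i$ are $N$-terms and $\rho$ is definable in $\calM$. A relation described by a formula of this language is called \emph{expressible}.

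\begin{lemma}\label{qe}
If $Y(\bar a,\bar d)$ is expressible, then for each $\bar a$ in $N$ the set $\{\bar d\mid Y(\bar a,\bar d)\}$ is definable in $\calM$.
\end{lemma}

\begin{proof}
This is clear for quantifier-free formulas, so it suffices to eliminate quantifiers. Since $\pi$ is onto, quantifiers over $D$ can be replaced by quantifiers over $N$. Consider $\exists\bar y\,\theta(\bar y,\bar z,\bar d)$ with $\theta$ quantifier-free.

Name all subterms by further existentially quantified variables, and split into cases according to the equalities among the variables. Merge the variables declared equal, keeping equalities between free variables outside the quantifiers. We may then assume that $\theta$ is the conjunction of
\begin{itemize}
\item the statement that $\bar y,\bar z$ are pairwise distinct,
\item some equations $g(\bar w)=w'$ with $\bar w,w'$ among $\bar y,\bar z$, and
\item one formula $\rho(\pi\bar y,\pi\bar z,\bar d)$.
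\end{itemize}

We use induction on the length of $\bar y$. Suppose an equation has the form $g(\bar w)=y_i$ with $\bar w$ among $\bar z$. Regard $y_i$ as free, eliminate the other quantifiers, and substitute $g(\bar w)$ for $y_i$.

Otherwise, move the conjuncts involving only $\bar z$ outside. Every remaining equation has some $y_i$ on its left side. If two of them have the same left side and different right sides, then $\theta$ is false. If not, then for pairwise distinct $\bar z$, genericity shows that suitable points $\bar y$ exist exactly when suitable labels for them exist. These labels must satisfy $\rho$ and, for each remaining equation, the corresponding $\Gamma_g$. Their existence is a relation between $\pi\bar z$ and $\bar d$ that is definable in $\calM$.
\end{proof}

Let $\calN$ be the structure over $H$ with domain $N$, operations $g^N$, and $\val{P(\bar a)}_\calN=\val{P(\pi\bar a)}_\calM$ for predicate symbols $P$.

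\begin{proposition}\label{cover}
$\calN$ is witnessed and has the maximum property in every arity.
\end{proposition}

\begin{proof}
For a formula $\phi(\bar x)$ without parameters, obtain $\phi^\circ$ by deleting all quantifiers and filling each argument place of each atom with its own new variable. We show by induction on $\phi$ that $\val{\phi(\bar a)}_\calN$ exists, that the set
\[
Y_\phi(\bar a)=\{\bar d\mid\val{\phi^\circ(\bar d)}_\calM=\val{\phi(\bar a)}_\calN\}
\]
is nonempty, and that the relation $\bar d\in Y_\phi(\bar a)$ is expressible.

For an atom $P(\bar t)$, the relation is $\val{P(\bar d)}_\calM=\val{P(\pi\bar t(\bar a))}_\calM$. The constants $\bot,\top$ are trivial. For a binary connective $*$, the tuple $\bar d$ lies in $Y_{\phi*\psi}(\bar a)$ iff there are $\bar d_1\in Y_\phi(\bar a)$ and $\bar d_2\in Y_\psi(\bar a)$ such that $(\phi*\psi)^\circ$ has the same value at $\bar d$ as at $\bar d_1\bar d_2$.

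For a quantifier, the values $\val{\phi(b,\bar a)}_\calN$ with $b\in N$ are exactly the values of $\phi^\circ$ on the nonempty set $\bigcup_{b\in N}Y_\phi(b,\bar a)$. This set is definable in $\calM$ by Lemma \ref{qe}. By Proposition \ref{arity}, $\phi^\circ$ takes a greatest and a least value on it. So both quantifiers are witnessed. The statement that $\val{\phi^\circ(\bar d)}_\calM$ is this greatest, or least, value is expressible. This completes the induction.

It follows that $\val{R(\bar a)}_\calN=1$ is expressible for every formula $R$. Given formulas $P$ and $R$, with any parameters held fixed, the values of $P$ on $[R]$ are the values of $P^\circ$ on $\bigcup_{\bar a\in[R]}Y_P(\bar a)$. Lemma \ref{qe} and Proposition \ref{arity} again give a greatest one if $[R]\neq\emptyset$.
\end{proof}

\subsection{From quantifier exchange to deSkolemization}

\begin{proof}[Proof of Theorem \ref{main}]
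It remains to show that $L=\QFX+\Lambda$ is closed under the rule of choice. Suppose $L\nvdash\forall\bar x\exists yB\to C$, where $f$ occurs in neither $B$ nor $C$. Lemma \ref{henkin} gives a countable rooted structure $\calM$ validating $L$, with $\val{\forall\bar x\exists yB}=1$ and $\val{C}=c$. Put $\Gamma_f=[B]$. This relation is total by witnessing.

For the other function symbols, let $\Phi$ be the set of atomic formulas that use only predicate and function symbols of $B$ and $C$ and are no longer than the longest atom there. Up to renaming of variables, $\Phi$ is finite. For $g\ne f$, let $\Gamma_g(\bar d,d')$ hold iff
\[
\val{\alpha(d',\bar e)}_\calM=\val{\alpha(g(\bar d),\bar e)}_\calM\quad\text{for all }\alpha(u,\bar z)\in\Phi\text{ and all }\bar e\text{ in }D.
\]
This relation is definable, and it is total because $d'=g(\bar d)$ satisfies it. Form $\calN$ from a generic cover for these relations.

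We claim that $\val{\alpha(\bar a)}_\calN=\val{\alpha(\pi\bar a)}_\calM$ for $\alpha\in\Phi$. Use induction on the number of occurrences of function symbols. If there are none, this is the definition of $\calN$. Otherwise, replace an innermost occurrence $g(\bar w)$ by a new variable $u$, obtaining $\alpha'(u,\bar x)\in\Phi$. If $\bar a'$ are the values of the variables $\bar w$, then
\[
\val{\alpha(\bar a)}_\calN=\val{\alpha'(g^N(\bar a'),\bar a)}_\calN=\val{\alpha'(\pi g^N(\bar a'),\pi\bar a)}_\calM=\val{\alpha(\pi\bar a)}_\calM
\]
by the induction hypothesis and the definition of $\Gamma_g$.

Since $\pi$ is onto, the claim extends to all subformulas of $B$ and $C$. Hence $\val{C}_\calN=c$, and for all $\bar a$,
\[
\val{B(\bar a,f^N(\bar a))}_\calN=\val{B(\pi\bar a,\pi f^N(\bar a))}_\calM=1.
\]
By Proposition \ref{cover} and Lemma \ref{reading}, $\calN$ validates $\QFX$. It validates $\Lambda$ because its algebra is $H$. Therefore $L\nvdash\forall\bar x\,B(\bar x,f(\bar x))\to C$.
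\end{proof}

\section{The second $\et$-theorem}

The extended $\et$-calculus $L^{\et}$ of \cite{BZ} has additional terms $\varepsilon_xA$ and $\tau_xA$, which may contain free variables. Its axioms are the substitution instances of the theorems of $L$ in the larger language and the \emph{critical formulas}
\[
A(t)\to A(\varepsilon_xA),\qquad A(\tau_xA)\to A(t).
\]
Its rules are those of $\IQC$.

\begin{theorem}\label{epsilon}
An intermediate logic $L$ admits Skolemization if and only if $L^{\et}$ is conservative over $L$. For every $\Lambda$, the $\et$-free theorems of $(\IQC+\Lambda)^{\et}$ are exactly the theorems of $\QFX+\Lambda$.
\end{theorem}

The implication from Skolemization to conservativity is also stated in \cite[Theorem 19]{BG}. Our proof of it uses the standard device of $\varepsilon$-matrices \cite{MZ}.

\begin{proof}
The critical formulas yield (W). Substituting $\varepsilon_yB(\bar x,y)$ for $f(\bar x)$ in the premise of the rule of choice gives a proof of its conclusion in $L^{\et}$. So conservativity implies condition 3 of Theorem \ref{rule}.

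Conversely, assume that condition, and let an $\et$-free sentence $C$ be provable in $L^{\et}$. Given an $\et$-term $t$, take the maximal occurrences of terms in its body that have no free variable bound within $t$. Replace them by distinct new variables $\bar z$. The result, up to renaming, is the \emph{matrix} $m(\bar z)$ of $t$, and $t=m(\bar s)$ for the removed terms $\bar s$. Choose a new function symbol $f_m$ for each matrix needed, and translate recursively by $t^\dagger=f_m(\bar s^\dagger)$.

Substitution for free variables does not change a matrix. So the translation commutes with substitution, preserves the rules, and sends instances of theorems of $L$ to theorems of $L$. For $m=\varepsilon_xA$ and $m=\tau_xA$ respectively, let $B_m(\bar z,y)$ be
\[
\exists xA^\dagger(x,\bar z)\to A^\dagger(y,\bar z),\qquad A^\dagger(y,\bar z)\to\forall xA^\dagger(x,\bar z).
\]
The translated critical formulas follow from the sentences $\forall\bar z\,B_m(\bar z,f_m(\bar z))$. Thus $L$ proves $C$ from finitely many of these. Among their matrices choose $m$ with the most $\et$-symbols. Then $f_m$ occurs neither in $B_m$ nor in the other assumptions. The rule of choice replaces this assumption by $\forall\bar z\exists yB_m$, which follows from (W). Repeating this gives $L\vdash C$.

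Finally, $(\IQC+\Lambda)^{\et}$ proves (W), and it proves $\EX_2$ by the argument of Lemma \ref{skolemEX} with $\varepsilon$-terms in place of $\bar f$. It is contained in $(\QFX+\Lambda)^{\et}$, which is conservative over $\QFX+\Lambda$ by Theorem \ref{main} and the first part.
\end{proof}

\section{Failure of Skolemization}

In the structures constructed from here on, predicates that are not mentioned have the constant top value, and all function symbols denote constant maps with one common value.

\subsection{Logics of quantifier shifts}\label{sec:shifts}

The following lemma adds a new root at which an arbitrary set becomes definable.

\begin{lemma}\label{root}
Let $\calM'$ be a witnessed structure over $H'$ in which the $n$-ary predicates $R$ and $S$ have the constant top value. Let $X\subseteq D^n$ be any nonempty set on which the predicate $P$ takes no greatest value. Obtain $H$ by adding a new top $1$ above the old top $c$ of $H'$. Obtain $\calM$ over $H$ by raising $R$ to $1$ on $X$ and $S$ to $1$ outside $X$. Then $\calM$ is witnessed and refutes $\EX_n$. Moreover, identifying $1$ with $c$ turns values in $\calM$ into values in $\calM'$.
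\end{lemma}

\begin{proof}
The map $h\colon H\to H'$ identifying $1$ with $c$ is a Heyting homomorphism whose only nontrivial fibre is $\{c,1\}$. Hence $V\subseteq H$ has a greatest, or least, element whenever $h[V]$ does. By induction on formulas, $\calM$ is witnessed and $h\val{\phi}_\calM=\val{\phi}_{\calM'}$. As in the second part of the proof of Lemma \ref{reading}, the antecedent of $\EX_n$ has value $1$, and a witness of value $1$ for the consequent would maximize $P$ on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{failure}]
Let $\Lambda$ be a finite-valued G\"odel logic. The algebra of a rooted structure validating $\Lambda$ is a finite chain, so the structure validates $\EX_2$. By Lemma \ref{henkin}, $\QFS+\Lambda=\QFX+\Lambda$, and Theorem \ref{main} applies.

For every other $\Lambda$ we refute $\EX_1$ in a witnessed structure over an algebra validating $\Lambda$. This suffices by Lemma \ref{skolemEX}. The proper consistent extensions of $\LC$ are the finite-valued G\"odel logics \cite{DM}, so two cases remain.

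\medskip\noindent$\bullet$ \emph{$\Lambda=\LC$.}
Let $H'=D$ be the chain $\omega+\omega^*$, and put $\val{P(d)}=d$. This order is elementarily equivalent to an ultraproduct of finite chains. So each nonempty subset that is classically definable in it, with parameters, has a greatest and a least element. By induction, the value of each formula exists and is a function of its arguments that is classically definable in this order. Thus the structure is witnessed. Apply Lemma \ref{root} with $X=\omega$. The resulting algebra is a chain.

\medskip\noindent$\bullet$ \emph{$\Lambda\nvdash(p\to q)\vee(q\to p)$.}
Consider two posets: the antichain $\{w_1,w_2\}$, and the same antichain with a point $w_3$ added above both. Let $H'$ be the algebra of upsets of either poset, and let $D=\{0,1\}^2$. Let $\val{P(i,j)}$ contain $w_1$ iff $i=1$, contain $w_2$ iff $j=1$, and contain $w_3$ if that point is present.

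By induction on formulas, the part of a value that lies in the cone of $w_1$ depends only on the first coordinates of the arguments. The part in the cone of $w_2$ depends only on the second coordinates. Both cones are chains, and together they cover the poset. In the quantifier step we can therefore optimize the two coordinates independently, which gives a witness. Now apply Lemma \ref{root} with $X=\{(1,0),(0,1)\}$. For the antichain this gives Example \ref{small}.

It is well known that one of the two resulting algebras validates $\Lambda$, and we recall why. If $\Lambda\nvdash\neg p\vee\neg\neg p$, take an algebra for $\Lambda$ refuting this formula, and put $a=\neg p$ and $b=\neg\neg p$. Otherwise, take a subdirectly irreducible algebra for $\Lambda$ refuting linearity, and put $a=p\to q$ and $b=q\to p$. In both cases
\[
a\to b=b,\qquad b\to a=a,\qquad a\vee b\ne1,
\]
so $a$ and $b$ are incomparable. In the first case $a\wedge b=0$. In the second, weak excluded middle gives $\neg u=0$ for every nonzero $u$, so $a\wedge b\ne0$. Hence $\{0,a\wedge b,a,b,a\vee b,1\}$ is a subalgebra, isomorphic to the first or the second of our algebras, respectively.
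\end{proof}

\subsection{Extensions of $\QFX$}

One might hope that every intermediate logic containing $\QFX$ admits Skolemization. This fails over every non-classical propositional logic.

\begin{theorem}\label{above}
Let $\Lambda\ne\CPC$. Let $\sigma$ be a sentence without function symbols that is true in all classical two-element structures, and let $p$ be a new propositional variable. The intermediate logic
\[
L_\sigma=\QFX+\Lambda+(p\vee\neg p\vee\neg\neg\sigma)
\]
admits Skolemization if and only if $\sigma$ is classically valid.

Consequently, there is no set of formulas such that an intermediate logic admits Skolemization exactly when it contains that set. It is also undecidable whether a finitely axiomatized intermediate extension of $\QFX$ admits Skolemization.
\end{theorem}

\begin{proof}
The schema (W) implies $\forall x\neg\neg A\to\neg\neg\forall xA$. By Kuroda's translation, $\QFS$ therefore proves the double negation of every classical theorem. If $\sigma$ is valid, then $L_\sigma=\QFX+\Lambda$ and Theorem \ref{main} applies.

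Suppose that $\sigma$ is not valid. By the same observation we may assume that it is in negation normal form. In its De Morgan dual, replace each literal $P(\bar x)$ by $P^+(\bar x)$ and each literal $\neg P(\bar x)$ by $P^-(\bar x)$, with new predicates. Call the result $\delta(P^+,P^-)$. Induction on $\sigma$ gives $\IQC\vdash\delta(P,\neg P)\to\neg\sigma$. With a new unary predicate $U$, and with $P$ ranging over the predicates of $\sigma$, put
\begin{align*}
F&:=\delta\wedge\bigwedge_P\forall\bar x\,(P^+(\bar x)\wedge P^-(\bar x)\to p),\\
B_P(\bar x,y)&:=(P^+(\bar x)\wedge U(y))\vee(P^-(\bar x)\wedge\neg U(y)).
\end{align*}

Assume $F$ and all the sentences $\forall\bar x\,B_P(\bar x,f_P(\bar x))$. Then
\[
P^+(\bar x)\to U(f_P(\bar x))\vee p,\qquad P^-(\bar x)\to\neg U(f_P(\bar x))\vee p.
\]
Let $\sigma'$ result from $\sigma$ by substituting $U(f_P(\bar x))$ for $P(\bar x)$. Induction on $\delta$, using $\CD$, gives $\neg\sigma'\vee p$. The extra axiom of $L_\sigma$, applied to $\sigma'$, then gives $p\vee\neg p$. If $L_\sigma$ were closed under the rule of choice, it would therefore prove
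\[
F\wedge\bigwedge_P\forall\bar x\exists y\,B_P\to p\vee\neg p.\tag{$*$}
\]

To refute $(*)$, take a classical countermodel of $\sigma$ with at least two elements. On its domain define a structure over the chain $0<c<1$. Give $p$ the value $c$. Let $U$ be $1$ at one element and $0$ elsewhere. Let $P^+$ be $1$ where $P$ is true and $c$ elsewhere, and let $P^-$ be $1$ where $P$ is false and $c$ elsewhere. Then $(*)$ has value $c$.

This structure validates $\QFX+\Lambda$, since the three-element chain validates every $\Lambda\ne\CPC$. Identifying $c$ with $1$ gives a classical structure in which the truth of a formula depends only on the $U$-values of its arguments. It is a two-element structure with duplicated elements, so it satisfies all substitution instances of $\sigma$. Hence all instances of $\neg\neg\sigma$ have value $1$ in our structure. Thus $L_\sigma\nvdash(*)$, and $L_\sigma$ does not admit Skolemization.

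For the consequences, let $\Lambda$ be intuitionistic propositional logic and put
\[
\sigma_0:=\neg\bigl(\exists x(P(x)\wedge Q(x))\wedge\exists x(P(x)\wedge\neg Q(x))\wedge\exists x\neg P(x)\bigr).
\]
This sentence is true in all two-element structures but is not valid. So $L_{\sigma_0}$ contains the Skolemizable logic $\QFX$ without being Skolemizable. For any sentence $\chi$ without function symbols and without $P,Q$, the sentence $\sigma_0\vee\chi$ is valid iff $\chi$ is, since a countermodel of $\chi$ can be enlarged by duplicating elements. Undecidability follows from Church's theorem.
\end{proof}

\section{Fragments of $\QFX$}

Proposition \ref{arity} reduces all arities to two. We now show that no further reduction is possible. Call a sentence \emph{monadic} if it has no function symbols and all its predicates have arity at most one.

\begin{theorem}\label{monadic}
The logic generated by the monadic theorems of $\QFX+\LC$ does not prove $\EX_2$. In particular, $\QFX$ has no monadic axiomatization over $\IQC$, and $\QFS+\EX_1$ does not admit Skolemization.
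\end{theorem}

\begin{proof}
We construct a set $D$ of infinite binary sequences and a structure $\calM'$ on $D$ over the complete chain $\omega+1$. The value of $P(a,b)$ is the first position at which $a$ and $b$ differ, and is $\omega$ if $a=b$. We arrange that $P$ takes infinitely many values, while every formula with parameters and one free variable takes only finitely many. Quantifiers are evaluated by joins and meets, and this finiteness makes $\calM'$ witnessed.

A \emph{condition} is a triple $(j,T,t)$ with $j\ge1$ and $t\in T\subseteq\{0,1\}^j$. A condition $(j',T',t')$ \emph{extends} it if $j'\ge j$, the string $t'$ extends $t$, and $T'$ consists of the strings $s0\dots0$ for $s\in T\setminus\{t\}$ together with some strings extending $t$. We build a sequence of conditions, each extending the previous one. The set $D$ consists of the sequences $s000\dots$ with $s\in T\setminus\{t\}$ at some stage. Function symbols take the first such sequence as their value.

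At infinitely many stages we split $t$ into $t0$ and $t1$. This gives $P$ infinitely many values. It also ensures that, at every stage, $T$ is the set of initial segments of length $j$ of members of $D$. Only finitely many members of $D$ fail to extend $t$.

The map $v\mapsto\min(v,j)$ onto $\{0,\dots,j\}$ is a Heyting homomorphism preserving all joins and meets. So $\min(\val{\phi(a)},j)$ can be computed in the finite structure on $T$, from the initial segments of $a$ and of the parameters.

At each remaining stage we treat one formula $\phi(x)$ whose parameters are already in $D$, so that every such formula is eventually treated. Let $(j,T,t)$ be the current condition. If it has an extension $(j',T',t')$ in which the computed value of $\phi(t')$ is below $j'$, pass to that extension. Then $\phi$ has one and the same value at all members of $D$ extending $t'$.

If there is no such extension, then $\phi$ has value $\omega$ at every $a\in D$ extending $t$. Indeed, a finite value would be visible in a later condition. That condition, with the initial segment of $a$ as its third component, would be an extension of the excluded kind. In both cases $\phi$ takes finitely many values.

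Apply Lemma \ref{root} with $X=\{(a,b)\mid a\ne b\}$. The resulting structure $\calM$ refutes $\EX_2$, and its formulas with one free variable still take finitely many values. In a substitution instance of a monadic sentence, the substituted formulas therefore take their values in a finite subchain. Structures over finite chains validate $\QFX+\LC$. So $\calM$ validates every monadic theorem of that logic.
\end{proof}

\section{Conclusion and Future Work}

The quantifier shifts together with one exchange principle are exactly what Skolemization requires over any intermediate propositional logic. For logics with arbitrary quantifier axioms, the exact criterion is given by the shifts and the rule of choice, and containing further axioms cannot take the place of that rule.

It is asked in \cite{BGIJ} whether deSkolemization is possible in $\QFS$ when identity axioms are present. Example \ref{small} gives a negative answer. Interpret identity as agreement of first coordinates at $w_1$, as agreement of second coordinates at $w_2$, and as true identity at $r$. The identity axioms hold, and the proof that the model is witnessed is unchanged. We do not know the least logic with identity that admits Skolemization, because our covers duplicate individuals.

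We also leave open the least logic admitting parallel Skolemization of a given degree. Finally, our proof of Theorem \ref{main} is semantic. A direct deSkolemization procedure for $\QFX$, with bounds on the size of proofs, remains to be found.

\end{document}
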